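\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,esint,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\calA}{\mathcal A}
\newcommand{\calD}{\mathcal D}
\newcommand{\calE}{\mathcal E}
\newcommand{\calG}{\mathcal G}
\newcommand{\calL}{\mathcal L}
\newcommand{\calNN}{\mathcal{NN}}
\newcommand{\e}{\varepsilon}
\newcommand{\bb}{{\operatorname{b}}}
\newcommand{\ho}{{\operatorname{hom}}}
\newcommand{\loc}{{\operatorname{loc}}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\step}[1]{\medskip\noindent\textit{Step #1. }}

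\title{Stochastic homogenization of nonconvex discrete energies\\ under a one-sided moment condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nonconvex energies that grow like $\lambda|\nabla u|^p$, with a stationary and ergodic weight $\lambda$, are known to homogenize when both $\lambda$ and $1/\lambda$ have enough moments. For vectorial pair interactions on crystal lattices we show that \emph{either one} of the conditions $\EE[\lambda]<\infty$ and $\EE[\lambda^{-1/(p-1)}]<\infty$ implies almost sure $\Gamma$-convergence to a deterministic integral functional. The limit may have directions without stiffness in the first case and rigid directions in the second. If some, but not all, directions are rigid, we require the domain to be convex, and we show that this cannot be dropped in general. The exponents are sharp: $\EE[\lambda^\alpha+\lambda^{-\beta}]<\infty$ guarantees $\Gamma$-convergence on cubes if and only if $\alpha\geq1$ or $\beta\geq\frac1{p-1}$. For positive, independent weights we obtain a non-degenerate limit with no moment condition on the weights.
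\end{abstract}

\tableofcontents

\section{Introduction}

A random network of springs can violate uniform growth conditions in two ways: it may contain arbitrarily stiff springs, and it may contain arbitrarily soft ones. Homogenization theorems for such networks usually restrict both kinds of defects by moment conditions. We show that it is enough to restrict one kind.

To describe the result, let $\calE$ be the set of nearest-neighbour edges of $\Z^d$; general crystal lattices are introduced in Section~\ref{S:setting}. For $A\subset\R^d$ and $u:\e\Z^d\to\R^n$ the energy is
\[
 \e^d\sum_{\mathrm e\in\e\calE\cap A}V(\omega;\tfrac{\mathrm e}\e,\nabla u(\mathrm e)).
\]
The potentials are stationary, ergodic and continuous, but not necessarily convex. They satisfy
\[
 \tfrac1c\lambda(\omega;\mathrm e)|r|^p-\Lambda(\omega;\mathrm e)\leq V(\omega;\mathrm e,r)\leq c\lambda(\omega;\mathrm e)|r|^p+\Lambda(\omega;\mathrm e),\qquad \EE[\Lambda]<\infty .
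\]
Neukamm, Sch\"affner and Schl\"omerkemper \cite[Theorem~3.1]{NSS} proved almost sure $\Gamma$-convergence for $\Lambda=c(1+\lambda)$ under the condition $\EE[\lambda^\alpha+\lambda^{-\beta}]<\infty$ with
\begin{equation}\label{and}
 \alpha\geq1\qquad\text{and}\qquad\beta\geq\tfrac1{p-1}.
\end{equation}
They assume in addition that either $\alpha>1$ and $\frac1\alpha+\frac1\beta\leq\frac pd$, or $n=1$ and $V$ is convex up to lower order terms. Ruf and Ruf \cite{RR} showed that for integral functionals in the continuum \eqref{and} suffices. Both papers observe that the homogenized density can degenerate when \eqref{and} fails. This leaves open whether the energies still converge.

Our main result, Theorem~\ref{T:1}, establishes $\Gamma$-convergence whenever
\begin{equation}\label{or}
 \alpha\geq1\qquad\text{or}\qquad\beta\geq\tfrac1{p-1},
\end{equation}
and identifies the limit on all of $L^1$. Its degeneracy is described by an orthogonal projection $P$ of $\R^d$. If $\alpha\geq 1$, the limit does not see derivatives in the directions of $\ker P$. If $\beta\geq\frac1{p-1}$, it forces them to vanish; here we need a convex domain unless $P\in\{0,I\}$. Theorem~\ref{T:2} shows that \eqref{or} cannot be weakened and that the restriction on the domain cannot be removed in general.

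The two halves of \eqref{or} require different arguments. For $\alpha\geq1$ we use cell problems, a truncation that takes care of large discrete increments, and a localization on thin boxes. If $\lambda$ is not integrable, ordinary cut-off functions may have diverging energy, so boundary values can no longer be adjusted with them. We then define the limit through ergodic couplings of the medium with a gradient field. The lower bound needs no gluing. For the upper bound we cut off in random coordinates of finite energy.

\smallskip
Under uniform growth conditions, stochastic homogenization goes back to \cite{DMM,MM} for integral functionals and to \cite{ACG} for discrete energies. Besides \cite{NSS,RR}, the closest works on the degenerate case fall into three groups.
\begin{enumerate}[(i)]
\item Integrands with non-standard growth are treated in \cite{DG,RS,APS}, and linear equations under a coarse-grained ellipticity condition in \cite{Lau}. For the integrand $\lambda|\nabla u|^p$, the hypotheses of these papers imply both conditions in \eqref{and}.
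\item For linear scalar problems, homogenization under a first moment alone, with a possibly degenerate effective matrix, is known from two-scale convergence \cite{ZP,Fag}. Infinitely stiff inclusions are treated under geometric hypotheses in \cite{JKO,GG}.
\item For independent conductances, the quenched invariance principle needs no moments \cite{BD,ABDH}. For ergodic conductances it can fail even if $\lambda$ and $1/\lambda$ have moments of order less than one \cite{BBT}. Spectral homogenization does require a negative moment \cite{FHS}.
\end{enumerate}
To our knowledge, the following points are new.
\begin{itemize}
\item Nonconvex vectorial energies homogenize with no lower bound on the weights, which may vanish on an arbitrary stationary set of edges.
\item They also homogenize with no upper moment. We have not found this statement in the literature even for scalar quadratic energies.
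\item For positive independent weights, no moment of $\lambda$ or $1/\lambda$ is needed for a non-degenerate limit. As far as $\Gamma$-convergence is concerned, this answers the question in \cite[Section~3.2]{NSS} on the criticality of the exponents used there.
\end{itemize}
We do not treat non-integrable $\Lambda$, nor Dirichlet problems outside the range \eqref{and}.

Section~\ref{S:setting} contains the assumptions. Section~\ref{S:main} states the results and the intermediate steps, and Section~\ref{S:proofs} contains the proofs.

\subsection*{Notation}
\begin{itemize}
\item $d\geq2$, $n\geq1$ and $1<p<\infty$ are fixed, $p'=\frac p{p-1}$ and $Y=[0,1)^d$. Domains are open and connected.
\item $T_s$ is the nearest point projection onto the closed ball of radius $s$ about $0$, in $\R$ or $\R^n$.
\item For $A\subset\R^d$ we put $[A]_\e:=\bigcup_{z\in\e\Z^d\cap A}(z+\e Y)$.
\item $C$ denotes finite constants that are independent of $\e$.
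\end{itemize}

\section{Setting of the problem}\label{S:setting}

\paragraph{The graph}
We work on the graphs of \cite{NSS}. The vertex set $\calL\supset\Z^d$ is a finite union of translates of $\Z^d$. The edge set is $\calE=\calE_0+\Z^d$, where $\calE_0$ is a finite set of oriented edges $\bb=[x_\bb,y_\bb]$ with $x_\bb\in\calL\cap Y$ and $y_\bb\in\calL\setminus\{x_\bb\}$. We fix $\calNN_0\subset\calE_0$ such that $\calNN=\calNN_0+\Z^d$ connects $\calL$ when orientations are ignored.

\paragraph{Discrete derivative}
Let $\calA^\e$ be the space of maps $u:\e\calL\to\R^n$. We identify them with their piecewise affine interpolations, based on the periodic extension of a fixed triangulation of $\calL\cap\overline Y$. Products and compositions of lattice functions are formed at the vertices and then interpolated. For $y\in\calL$ and $\bb\in\calE_0$ we define step functions on $\R^d$ by
\[
 u^y(x):=u(\e\lfloor\tfrac x\e\rfloor+\e y),\qquad \partial^\e_\bb u:=\frac{u^{y_\bb}-u^{x_\bb}}{\e|y_\bb-x_\bb|}.
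\]
By connectedness there is $R\geq\max_\bb(|x_\bb|+|y_\bb|)$ such that
\begin{equation}\label{gradient}
 |\nabla u(x)|\leq C\sum_{z\in\Z^d,\,|z|\leq R}\ \sum_{\bb\in\calNN_0}|\partial_\bb^\e u(x+\e z)|\qquad\text{for a.e. }x.
\end{equation}
We write $\calA_0^\e(B)$ for the functions in $\calA^\e$ that vanish at all vertices within distance $\e R$ of $\R^d\setminus B$.

On a bounded open set, $u_\e\in\calA^\e$ converges in measure to $u$ if and only if $u_\e^y$ does so for every $y\in\calL$. Indeed, $u_\e(x)$ is a convex combination of finitely many $u_\e^y(x)$. For the converse, note that $\max_T\min\{|\ell|,1\}\leq C\fint_T\min\{|\ell|,1\}$ for affine $\ell$ on a simplex $T$, and apply this to the difference of $u_\e$ and an interpolated continuous approximation of $u$. We use this equivalence freely.

\paragraph{Stationary and ergodic interaction potentials}
Let $(\tau_z)_{z\in\Z^d}$ be a measure preserving, ergodic action on a probability space $(\Omega,\mathcal F,\PP)$. For $\bb\in\calE_0$ let $V_\bb:\Omega\times\R^n\to[0,\infty)$ be measurable in the first argument and continuous in the second. For a random variable $f$ we write $f^\e(x):=f(\tau_{\lfloor x/\e\rfloor}\omega)$. A random field $\psi$ on $\calL$ is \emph{stationary} if $\psi(\omega;x+z)=\psi(\tau_z\omega;x)$ for $z\in\Z^d$. We mostly omit $\omega$.

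\paragraph{Energy functional}
For $u\in\calA^\e$ let $V_\e[u](x):=\sum_{\bb\in\calE_0}V_\bb(\tau_{\lfloor x/\e\rfloor}\omega;\partial_\bb^\e u(x))$ and
\[
 E_\e(u,A):=\e^d\sum_{z\in\e\Z^d\cap A}\ \sum_{\bb\in\calE_0}V_\bb(\tau_{z/\e}\omega;\partial^\e_\bb u(z))=\int_{[A]_\e}V_\e[u]\,dx .
\]
For $u\notin\calA^\e$ the energy is $+\infty$.

\paragraph{Moment conditions}
The first assumption is in force throughout the paper.

\begin{assumption}\label{A:growth}
There are a constant $c_1>0$ and random variables $\lambda_\bb,\Lambda_\bb:\Omega\to[0,\infty)$ with $\EE[\Lambda_\bb]<\infty$ such that
\[
 \tfrac1{c_1}\lambda_\bb|r|^p-\Lambda_\bb\leq V_\bb(\cdot\,;r)\leq c_1\lambda_\bb|r|^p+\Lambda_\bb\qquad\text{for all }r\in\R^n,\ \bb\in\calE_0 .
\]
\end{assumption}

Put $\Lambda:=\sum_\bb\Lambda_\bb$ and $D_\e[u]:=\sum_\bb\lambda_\bb^\e|\partial_\bb^\e u|^p$, for $u$ with values in any Euclidean space. Then
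\begin{equation}\label{compare}
 D_\e[u]\leq c_1(V_\e[u]+\Lambda^\e),\qquad V_\e[u]\leq c_1D_\e[u]+\Lambda^\e .
\end{equation}
For a random field $v$ on $\calL$ we write $\calD[v]:=\EE\big[D_1[v](0)\big]$.

\begin{assumption}\label{A:moment}
At least one of the following conditions holds.
\begin{itemize}
\item[(U)] (upper condition) There is a stationary field $\chi:\Omega\times\calL\to\R^d$ with $\EE[|\chi(x)|^d]<\infty$ for all $x$ such that $\Phi(x):=x+\chi(x)$ satisfies $\calD[\Phi]<\infty$.
\item[(L)] (lower condition) $\EE[\lambda_\bb^{-1/(p-1)}]<\infty$ for all $\bb\in\calNN_0$.
\end{itemize}
\end{assumption}

If $\EE[\lambda_\bb]<\infty$ for all $\bb\in\calE_0$, then (U) holds with $\chi=0$. We need $\chi\neq0$ only for independent weights.

\paragraph{Examples}
Let $V_\bb=\lambda_\bb U_\bb$ with $U_\bb\geq0$ continuous. If the weights are integrable, every $U_\bb$ of standard $p$-growth is admissible; an example is $(|r|-1)^2$ on an arbitrary stationary and ergodic bond percolation. If $\frac1c|r|^p\leq U_\bb(r)\leq c|r|^p$, Assumption~\ref{A:growth} holds for arbitrary weights. The basic hypothesis \cite[Assumption~2.2]{NSS} implies Assumption~\ref{A:growth} with $\Lambda_\bb=c_1(1+\lambda_\bb)$, as well as both (U) and (L).

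\section{Main result}\label{S:main}

Given an orthogonal projection $P$ of $\R^d$ and a bounded Lipschitz domain $A$, let
\[
 X(A):=\begin{cases}
 \{u\in L^1(A,\R^n):(\nabla u)P\in L^p(A,\R^{n\times d})\}&\text{in case (U)},\\
 \{u\in W^{1,p}(A,\R^n):\nabla u=(\nabla u)P\}&\text{in case (L)},
 \end{cases}
\]
where derivatives are distributional.

\begin{theorem}\label{T:1}
Let Assumptions~\ref{A:growth} and \ref{A:moment} hold. There are an orthogonal projection $P$, a continuous quasiconvex function $W_\ho:\R^{n\times d}\to[0,\infty)$ with
\begin{equation}\label{Wgrowth}
 W_\ho(F)=W_\ho(FP),\qquad \tfrac1C|FP|^p-C\leq W_\ho(F)\leq C(1+|FP|^p),
\end{equation}
and a set $\Omega'$ of probability one with the following property. For $\omega\in\Omega'$ and every bounded Lipschitz domain $A$, the functional
\[
 E_\ho(u,A):=\begin{cases}\int_AW_\ho((\nabla u)P)\,dx&\text{if }u\in X(A),\\ \infty&\text{otherwise}\end{cases}
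\]
satisfies:
\begin{enumerate}[(a)]
\item (Lower bound) If $u\in L^1(A,\R^n)$ and $u_\e\to u$ in measure on $A$ along a sequence $\e\downarrow0$, then $\liminf E_\e(u_\e,A)\geq E_\ho(u,A)$.
\item (Recovery sequence) Let $1\leq q<\infty$ and $u\in L^q(A,\R^n)$. In case (L) with $P\notin\{0,I\}$, assume that $A$ is convex. Then there are $u_\e\in\calA^\e$ with $u_\e\to u$ in $L^q(A)$ and $E_\e(u_\e,A)\to E_\ho(u,A)$.
\end{enumerate}
If (U) and (L) both hold, then $P=I$.
\end{theorem}

Thus, on the domains in (b), the energies $\Gamma$-converge in every $L^q(A)$. Formulas for $W_\ho$ are given in \eqref{WU} and \eqref{WL}. By \eqref{compare}, the domain of the limit, and hence $P$, is the same as for the convex potentials $\lambda_\bb|r|^p$. Taking both (U) and (L), and $q=\frac\beta{\beta+1}p$, we obtain \cite[Theorem~3.1]{NSS} without its additional hypothesis \cite[Assumption~2.3]{NSS}.

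The next statement complements the lower bound.

\begin{proposition}[Compactness]\label{P:comp}
Assume (L), or assume (U) with $P=I$ and $\lambda_\bb>0$ almost surely for $\bb\in\calNN_0$. Let $\omega\in\Omega'$ and let $A$ be a bounded Lipschitz domain. If $\|u_\e\|_{L^1(A)}+E_\e(u_\e,A)$ is bounded along a sequence $\e\downarrow 0$, then a subsequence converges in measure to some $u\in W^{1,p}(A,\R^n)$.
\end{proposition}

\begin{theorem}[Optimality]\label{T:2}
Consider the nearest-neighbour lattice $\Z^d$, $n=1$ and $V_\bb=\lambda_\bb|r|^p$.
\begin{enumerate}[(a)]
\item There are positive, stationary and ergodic weights with $\EE[\lambda_\bb^\alpha+\lambda_\bb^{-\beta}]<\infty$ for all $0\leq\alpha<1$ and $0\leq\beta<\frac1{p-1}$ such that, for $A=(0,1)^d$ and $u(x)=x_1$, almost surely
\[
 \Gamma\text{-}\liminf_{\e\downarrow0}E_\e(u,A)=0,\qquad \Gamma\text{-}\limsup_{\e\downarrow0}E_\e(u,A)=\infty
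\]
in every $L^q(A)$, $1\leq q<\infty$.
\item Let $d=3$. There are stationary and ergodic weights satisfying (L), a bounded Lipschitz domain $A$ and $u\in X(A)$ such that, almost surely, $\limsup_{\e\downarrow0}E_\e(u_\e,A)=\infty$ for every family $u_\e\to u$ in measure.
\end{enumerate}
\end{theorem}

\subsection{Outline of the proof of Theorem~\ref{T:1}}

Each almost sure statement below is needed for countably many data only, and $\Omega'$ is the intersection of the corresponding events. We use the ergodic theorem in the following form, cf.\ \cite{RR}.

\begin{lemma}\label{L:erg}
If $f\in L^1(\Omega)$, then almost surely $f^\e\wto\EE[f]$ weakly in $L^1_\loc(\R^d)$. In particular $(f^\e)$ is locally equi-integrable along every sequence $\e\downarrow0$. For a non-ergodic action the same holds with a random limit that is constant in $x$.
\end{lemma}

Indeed, by the pointwise ergodic theorem \cite[Section~6.2]{Krengel}, the means of $f^\e$ and of $(|f^\e|-t)_+$, $t\in\N$, converge on all cubes, with limits independent of the cube. The latter functions give equi-integrability, and the Dunford--Pettis theorem applies.

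We call $(F,e)\in\R^{n\times d}\times\R$ \emph{attained} at $\omega$ if there are $v_\e\in\calA^\e$ such that
\[
 v_\e\to Fx\quad\text{locally in measure on }\R^d,\qquad V_\e[v_\e]\wto e\quad\text{weakly in }L^1_\loc(\R^d).
\]
Let $E''(\cdot,A)$ denote the $\Gamma$-limsup in $L^q(A)$. All recovery sequences come from the next lemma. Its cut-off functions are composed with coordinates $\Phi_\e$, in the spirit of harmonic coordinates \cite{Kozlov}, and need not have compact support.

\begin{lemma}[Gluing I]\label{L:glue1}
Fix $\omega$ with $\Lambda^\e\wto\EE[\Lambda]$. Let $\Pi$ be the orthogonal projection onto a subspace $M\subset\R^d$. Let $\Phi_\e:\e\calL\to M$ converge to $\Pi x$ locally in measure, and let $D_\e[\Phi_\e]$ converge to a constant weakly in $L^1_\loc$. Let $f\geq0$ be a locally bounded Borel function on $\{F:F=F\Pi\}$. Suppose that for every such $F$ and $\delta>0$ there is an attained pair $(F',e)$ with $F'=F'\Pi$, $|F'-F|<\delta$ and $e<f(F)+\delta$. Then
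\[
 E''(u,A)\leq\int_Af(\nabla u)\,dx
\]
for all bounded Lipschitz domains $A$ and all bounded Lipschitz maps $u:\R^d\to\R^n$ with $u=u\circ\Pi$.
\end{lemma}

\paragraph{The upper condition}
Assume (U). By the Borel--Cantelli lemma, $|\chi(x)|=o(|x|)$ almost surely as $|x|\to\infty$. Hence $\Phi_\e:=\e\Phi(\cdot/\e)\to x$ locally uniformly. Put $H:=\Lambda+D_1[\Phi](0)\in L^1(\Omega)$. Following an idea from \cite{DG}, we take boundary data from the convex problem and define
\begin{equation}\label{WU}
 m_F(B):=\inf_{\phi\in\calA^1_0(B)}E_1(F\Phi+\phi,B),\qquad W_\ho(F):=\inf_{k\in\N}\frac{\EE[m_F(kY)]}{k^d}.
\end{equation}
The choice $\phi=0$ shows that $W_\ho(F)\leq C(1+|F|^p)$.

\begin{lemma}\label{L:cell}
Assume (U) and fix $F$ and $\delta>0$. Almost surely:
\begin{enumerate}[(a)]
\item $\e^dm_F(B/\e)\to|B|W_\ho(F)$ for all bounded $B$ with $|\partial B|=0$;
\item some pair $(F,e)$ with $e<W_\ho(F)+\delta$ is attained.
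\end{enumerate}
\end{lemma}

The formula
\begin{equation}\label{seminorm}
 \mathsf n(\xi):=\inf\big\{\calD[\xi\cdot\Phi+\psi]^{1/p}:\ \psi\text{ scalar, bounded and stationary}\big\}
\end{equation}
defines a seminorm on $\R^d$. We let $P$ be the orthogonal projection with kernel $\{\mathsf n=0\}$. Fix an orthonormal basis $\xi_1,\dots,\xi_d$ of eigenvectors of $P$. A \emph{$\rho$-box} is a set
\[
 B=\{x:|\xi_i\cdot(x-x_B)|<\rho_i/2\text{ for all }i\},\qquad \rho_i=\begin{cases}\rho&\text{if }P\xi_i=\xi_i,\\ \theta&\text{if }P\xi_i=0,\end{cases}
\]
where $\theta>0$ is arbitrary. The next estimate is uniform in $\theta$. This lets us handle limits that have no regularity in the directions of $\ker P$.

\begin{lemma}[Gluing II]\label{L:glue2}
Assume (U). For all $K,\delta>0$ there is $\kappa>0$ such that, for each $F$ with $|F|\leq K$, the following holds almost surely. If $B$ is a $\rho$-box, $\ell$ is affine with gradient $F$, and a sequence $u_\e$ converges to $u$ in measure on $B$, then
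\[
 \fint_B|u-\ell|\,dx\leq\kappa\rho\quad\Longrightarrow\quad\liminf_{\e\downarrow0}E_\e(u_\e,B)\geq(W_\ho(F)-\delta)|B| .
\]
\end{lemma}

Duality with solenoidal fields, a classical tool \cite{JKO}, replaces the negative moment.

\begin{lemma}\label{L:flux}
Assume (U). Almost surely, if $u_\e\to u\in L^1(A,\R^n)$ in measure on a bounded Lipschitz domain $A$ and $E:=\liminf E_\e(u_\e,A)<\infty$, then $u\in X(A)$ and $\int_A|(\nabla u)P|^p\leq C(E+|A|)$, with $C$ deterministic.
\end{lemma}

\begin{proposition}[Lower bound under (U)]\label{P:U}
Assume (U). The function \eqref{WU} is continuous and satisfies \eqref{Wgrowth}, and Theorem~\ref{T:1}\,(a) holds.
\end{proposition}

\paragraph{The lower condition}
Assume (L). We replace $\PP$ by the law of $((V_\bb,\lambda_\bb,\Lambda_\bb)(\tau_z\omega))_{z,\bb}$. Then $\Omega$ is the closed subset of the Polish space $(C(\R^n)\times[0,\infty)^2)^{\Z^d\times\calE_0}$ on which $V_\bb\geq0$ and the growth condition hold, and the shifts and potentials are continuous.

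\begin{lemma}\label{L:coer}
Assume (L). Almost surely, if $E_\e(u_\e,A)$ is bounded along a sequence $\e\downarrow0$, then $(\nabla u_\e)$ is bounded in $L^1$ and equi-integrable on compact subsets of $A$. If also $u_\e\to u$ in measure, then $u\in W^{1,1}_\loc(A,\R^n)$ and $u_\e\to u$ in $L^1_\loc(A)$.
\end{lemma}

Let $\calG:=\{v:\calL\to\R^n:v(0)=0\}$, with the product topology and the shifts $\tau_zv:=v(\cdot+z)-v(z)$. A \emph{joining} is a shift invariant probability measure $\pi$ on $\Omega\times\calG$ with first marginal $\PP$ and finite energy $e_\pi$. Its energy and slope are
\[
 e_\pi:=\EE_\pi\big[V_1[v](0)\big],\qquad F_\pi:=\EE_\pi\Big[\int_Y\nabla v\,dx\Big].
\]
Let $S:=\{(F_\pi,e_\pi):\pi\text{ is an ergodic joining}\}$.

\begin{lemma}\label{L:join}
Assume (L). The slope of every joining is well defined, and $|F_\pi|^p\leq C(e_\pi+1)$. Each pair in $S$ is almost surely attained. Moreover, there is an orthogonal projection $P$, with range $M$, such that:
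\begin{enumerate}[(a)]
\item $F=FP$ for all $(F,e)\in S$;
\item for each $F$ with $F=FP$ there is $(F,e)\in S$ with $e\leq C(1+|F|^p)$;
\item almost surely there are maps $\Phi_\e$ as in Lemma~\ref{L:glue1} with $\Pi=P$.
\end{enumerate}
\end{lemma}

For $F=FP$ let $W_0(F):=\min\{e:(F,e)\in\overline S\}$. This function is lower semicontinuous and has two-sided $p$-growth. With a unit cube $Q_M$ of $M$ we define
\begin{equation}\label{WL}
 W_\ho(F):=\inf\Big\{\int_{Q_M}W_0(FP+\nabla\psi)\,dy:\ \psi\in W^{1,\infty}_0(Q_M,\R^n)\Big\},
\end{equation}
and $W_\ho:=W_0(0)$ if $M=\{0\}$. For a non-negative, locally bounded Borel integrand this formula gives the quasiconvex envelope \cite[Theorem~6.9]{Dac}. So $W_\ho$ is quasiconvex on the linear maps $M\to\R^n$, hence continuous, and by Fubini's theorem it is quasiconvex on $\R^{n\times d}$. Jensen's inequality and the choice $\psi=0$ give \eqref{Wgrowth}.

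\begin{proposition}[Lower bound under (L)]\label{P:L}
Assume (L). Then Theorem~\ref{T:1}\,(a) holds with the density \eqref{WL}.
\end{proposition}

Its proof uses empirical measures of the medium and the local profile, as in \cite{BSS}.

\subsection{Independent weights}

\begin{proposition}\label{P:iid}
Suppose that the random vectors $(\lambda_\bb(\tau_z\omega))_{\bb\in\calE_0}$, $z\in\Z^d$, are independent, or have a finite range of dependence. Suppose that $\lambda_\bb>0$ almost surely for $\bb\in\calNN_0$. Then (U) holds and $P=I$.
\end{proposition}

Such energies therefore $\Gamma$-converge on all bounded Lipschitz domains to a functional of standard $p$-growth, and Proposition~\ref{P:comp} applies. For the potentials $\lambda_\bb U(r)$ of \cite[Section~3.2]{NSS}, the only moment needed is $\EE[\lambda_\bb]<\infty$, which ensures Assumption~\ref{A:growth}. None is needed if $U$ is comparable to $|r|^p$. The stronger compactness in $L^q$ discussed in \cite{NSS,FHS} is a separate matter.

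\section{Proofs}\label{S:proofs}

We often use the product rule $\partial_\bb^\e(\eta w)=\eta^{x_\bb}\partial^\e_\bb w+w^{y_\bb}\partial_\bb^\e\eta$, in which $x_\bb$ and $y_\bb$ may be interchanged.

\subsection{Gluing constructions: Lemmas~\ref{L:glue1} and \ref{L:glue2}}

\begin{proof}[Proof of Lemma~\ref{L:glue1}]
Fix $\delta\in(0,1)$. Constants may depend on $u$ and $A$, but not on $\delta$.

\step1 Covering.

Let $\mu$ be the image under $\Pi$ of Lebesgue measure on $A$. Suppose $M\neq\{0\}$, so that $\mu$ has a density on $M$. Then $\mu$-almost every $y$ is a point of differentiability of $u$, a $\mu$-Lebesgue point of $f(\nabla u)$, and a Lebesgue point of the density with positive value. For such $y$ choose an attained pair $(F,e)$ with $F=F\Pi$, $|F-\nabla u(y)|<\delta$ and $e<f(\nabla u(y))+\delta$. Put $\ell(x):=u(y)+F(x-y)$. For all small $r\leq1$, the open balls $B=B_r(y)$ and $B'=B_{(1-\delta)r}(y)$ of $M$ satisfy
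\begin{equation}\label{balls}
 |u-\ell|<\delta r\text{ on }\overline B,\qquad e\,\mu(B)\leq\int_B(f(\nabla u)+\delta)\,d\mu,\qquad\mu(B\setminus B')\leq2d\delta\,\mu(B).
\end{equation}
By the Vitali--Besicovitch theorem, finitely many such balls $B_j$ with disjoint closures cover $M$ up to $\mu$-measure $\delta$. We denote their data by $r_j,\ell_j,e_j$; note that $e_j\leq C$. If $M=\{0\}$, we take $B_1=B_1'=M$ and $r_1=1$.

\step2 Construction.

Choose $v_{\e,j}\to\ell_j$ locally in measure with $V_\e[v_{\e,j}]\wto e_j$. Let $\eta_j:M\to[0,1]$ equal $1$ on $B_j'$, vanish outside $B_j$, and have Lipschitz constant at most $1/(\delta r_j)$. Define
\[
 g_\e:=u(\Phi_\e),\qquad u_\e:=g_\e+\sum_j\eta_j(\Phi_\e)\,T_{\delta r_j}(v_{\e,j}-g_\e).
\]
The $g_\e$ are uniformly bounded and converge to $u$ in measure, and $|u_\e-g_\e|\leq\delta$. Hence $\limsup\|u_\e-u\|_{L^q(A)}\leq C\delta$.

\step3 Energy.

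By the product rule, the discrete derivative of the $j$-th summand is bounded by $C|\partial^\e_\bb\Phi_\e|+|\partial_\bb^\e v_{\e,j}|$. With \eqref{compare} it follows that $V_\e[u_\e]$ is locally equi-integrable as $\e\downarrow0$. We may therefore discard sets whose measure tends to zero. By convergence in measure and the first inequality in \eqref{balls}, outside such a set we have
\[
 V_\e[u_\e](x)\leq\begin{cases}
 V_\e[v_{\e,j}](x)&\text{if }\Pi x\in B_j',\\
 C(V_\e[v_{\e,j}]+D_\e[\Phi_\e]+\Lambda^\e)(x)&\text{if }\Pi x\in B_j\setminus B_j',\\
 C(D_\e[\Phi_\e]+\Lambda^\e)(x)&\text{if }\Pi x\notin\bigcup_jB_j,
 \end{cases}
\]
for $x\in[A]_\e$. Consequently
\[
 \limsup_{\e\downarrow0}E_\e(u_\e,A)\leq\sum_j\big(e_j\mu(B_j)+C\mu(B_j\setminus B_j')\big)+C\delta\leq\int_Af(\nabla u)\,dx+C\delta .
\]
Let $\delta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:glue2}]
As in \cite{RR}, we combine a vectorial truncation with De Giorgi's averaging. On the lattice a single edge can cross many truncation levels. Such edges are controlled by the inequality
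\begin{equation}\label{trunc}
 |T_sw_1-T_sw_2|\leq\frac{2s}a|w_1-w_2|\qquad\text{if }a:=|w_1|\geq\max\{s,|w_2|\}.
\end{equation}
It follows from $T_sw_1=\frac saw_1$ and $|T_sw_2-\frac saw_2|=\min\{s,|w_2|\}-\frac sa|w_2|\leq\frac sa(a-|w_2|)$.

In this proof $C$ is deterministic and may depend on $K$, but not on $B$, $u$, or the parameters $m,t$ below. Passing to a subsequence, we may assume that $E_\e(u_\e,B)$ converges to a limit not exceeding $W_\ho(F)|B|\leq C|B|$. Put $g_\e:=\ell(\Phi_\e)$ and $w_\e:=u_\e-g_\e$. Then $w_\e\to u-\ell$ in measure on $B$, and
\begin{equation}\label{wbound}
 \limsup_{\e\downarrow0}\int_{[B]_\e}D_\e[w_\e]\leq C|B| .
\end{equation}

\step1 A cut-off whose cost is independent of $\theta$.

By \eqref{seminorm}, for each $j\in\N$ there is a bounded stationary field $\psi_j$ with values in $\ker P$ such that $\Psi_j:=(I-P)\Phi+\psi_j$ satisfies $\calD[\Psi_j]\leq1/j$. Choose $j\geq(\rho/\theta)^p$ and set
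\[
 \zeta(x):=\min_i\Big(1-\frac{2|\xi_i\cdot(x-x_B)|}{\rho_i}\Big),\qquad\zeta_\e:=\zeta\big(P\Phi_\e+\e\Psi_j(\cdot/\e)\big).
\]
Then $B=\{\zeta>0\}$ and $\zeta_\e\to\zeta$ locally uniformly. Lemma~\ref{L:erg} gives
\begin{equation}\label{zetabound}
 \limsup_{\e\downarrow0}\int_{[B]_\e}D_\e[\zeta_\e]\leq C(\rho^{-p}+\theta^{-p}/j)|B|\leq C\rho^{-p}|B| .
\end{equation}

\step2 Competitors.

Fix an integer $m\geq2$ and let $\kappa:=m^{-m-3}$. For $i=1,\dots,m$ put
\[
 s_i:=\rho\,m^{i-m-3},\qquad\eta_i:=\min\{1,(m^2\zeta_\e-i)_+\}\mathbf 1_B,\qquad u_{\e,i}:=g_\e+\eta_iT_{s_i}w_\e .
\]
For small $\e$, the first factor of $\eta_i$ vanishes in a fixed neighbourhood of $\partial B$. Thus $u_{\e,i}-g_\e\in\calA_0^\e(B)$ and
\begin{equation}\label{admissible}
 \e^dm_F(B/\e)\leq E_\e(u_{\e,i},B).
\end{equation}

Consider an edge that contributes to $E_\e(\cdot,B)$. Let $a$ be the larger value of $|w_\e|$ at its endpoints, and let $c$ be the smaller value of $m^2\zeta_\e$. If $c\geq i+1$ and $a\leq s_i$, then $u_{\e,i}=u_\e$ at both endpoints. Otherwise we claim that
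\begin{equation}\label{edge}
 |\partial_\bb^\e u_{\e,i}|\leq|\partial_\bb^\e g_\e|+\frac\rho m|\partial_\bb^\e\zeta_\e|+\Big(\frac2m+\vartheta_i\Big)|\partial_\bb^\e w_\e| ,
\end{equation}
where $\vartheta_i=1$ if $i<c<i+1$ or $s_i<a\leq ms_i$, and $\vartheta_i=0$ if not. To see this, apply the product rule with the smaller endpoint value of $\eta_i$, and use $s_im^2\leq\rho/m$. If $\vartheta_i=1$, we use that $T_{s_i}$ is $1$-Lipschitz. If $\vartheta_i=0$, then either $c\leq i$ and the smaller value of $\eta_i$ is zero, or $a>ms_i$ and \eqref{trunc} applies. This proves \eqref{edge}. Note that $\sum_i\vartheta_i\leq2$ on every edge.

\step3 Averaging.

Let $Z_\e$ be the union of the cells $z+\e Y\subset[B]_\e$ for which some edge $z+\e\bb$ has $c<m+1$ or $a>s_1$. By Chebyshev's inequality,
\[
 \limsup_{\e\downarrow0}|Z_\e|\leq C\Big(\frac1m+\frac{\kappa\rho}{s_1}\Big)|B|\leq\frac Cm|B| .
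\]
The growth condition and \eqref{edge} yield
\[
 \frac1m\sum_{i=1}^mE_\e(u_{\e,i},B)\leq E_\e(u_\e,B)+C\int_{Z_\e}H^\e+\frac Cm\int_{[B]_\e}\big(\rho^pD_\e[\zeta_\e]+D_\e[w_\e]\big).
\]
For $t\in\N$ we use $H\leq t+(H-t)_+$, together with \eqref{wbound}--\eqref{admissible} and Lemma~\ref{L:cell}\,(a), to obtain
\[
 W_\ho(F)|B|\leq\lim_{\e\downarrow0}E_\e(u_\e,B)+C\Big(\frac tm+\EE[(H-t)_+]\Big)|B| .
\]
Choose first $t$ and then $m$ large.
\end{proof}

\subsection{The upper condition: Lemmas~\ref{L:cell} and \ref{L:flux}, and Proposition~\ref{P:U}}

\begin{proof}[Proof of Lemma~\ref{L:cell}]
\step1 Proof of (a).

The process $m_F$ is measurable, since the infimum can be restricted to a countable dense set. It is stationary because $\Phi(\tau_z\omega;\cdot)=\Phi(\omega;\cdot+z)-z$. If $\phi\in\calA_0^1(B)$, then $\partial_\bb^1\phi(z)=0$ for $z\in\Z^d\setminus B$. Hence $m_F$ is subadditive on disjoint bounded sets. Moreover,
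\begin{equation}\label{mbound}
 0\leq m_F(B)\leq C(1+|F|^p)\sum_{z\in\Z^d\cap B}H(\tau_z\omega).
\end{equation}
The subadditive ergodic theorem \cite{AK} states that, almost surely, $k^{-d}m_F(kQ)\to|Q|W_\ho(F)$ along the integers for all half-open cubes $Q$ with integer corners.

Fix $l\in\N$ and let $k=\lfloor1/(\e l)\rfloor$. For small $\e$, the set $B/\e$ contains the cubes $k(z+Y)$ with $z\in\Z^d$ and $l^{-1}(z+\overline Y)\subset\operatorname{int}B$. We use subadditivity, estimate the remainder by \eqref{mbound}, and let $\e\downarrow0$ and then $l\uparrow\infty$. This gives $\limsup\e^dm_F(B/\e)\leq|B|W_\ho(F)$. Now let $Q$ be an integer cube with $\overline B\subset\operatorname{int}Q$, and put $Q_\e:=\lceil1/\e\rceil Q$. The same argument gives $\limsup\e^dm_F(Q_\e\setminus(B/\e))\leq|Q\setminus B|W_\ho(F)$. The lower bound follows from $m_F(B/\e)\geq m_F(Q_\e)-m_F(Q_\e\setminus(B/\e))$.

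\step2 Proof of (b).

Choose $k$ with $k^{-d}\EE[m_F(kY)]<W_\ho(F)+\delta$, and a dense sequence $\phi_1=0,\phi_2,\dots$ in $\calA_0^1(kY)$. By dominated convergence, for large $J$ the variable $h:=k^{-d}\min_{j\leq J}E_1(F\Phi+\phi_j,kY)$ has $\EE[h]<W_\ho(F)+\delta$. Let $\phi(\omega;\cdot)$ be the first minimizer. For $z_0\in\Z^d\cap kY$ put
\[
 v:=F\Phi+\sum_{z\in z_0+k\Z^d}\phi(\tau_z\omega;\cdot-z),\qquad v_\e:=\e v(\cdot/\e).
\]
Since $v-F\Phi$ is bounded, $v_\e\to Fx$ locally uniformly. On each block $\e(z+kY)$, the function $V_\e[v_\e]$ has mean $h(\tau_z\omega)$ and is bounded by $k^dh(\tau_z\omega)$. Lemma~\ref{L:erg} for the subgroup $k\Z^d$ shows that $V_\e[v_\e]$ converges weakly in $L^1_\loc$ to a constant $e(\omega,z_0)$. By the same lemma for $\Z^d$, the average of these constants over $z_0$ is $\EE[h]$. One of them is therefore at most $\EE[h]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:flux}]
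Let $\xi$ be one of the basis vectors with $P\xi=\xi$.

\step1 A solenoidal flux with mean $\xi$.

Let $L$ be the space of families $(f_\bb)$ of random variables with finite seminorm $(\sum_\bb\EE[\lambda_\bb|f_\bb|^p])^{1/p}$. The form $\eta\mapsto\eta\cdot\xi$ vanishes on $\{\mathsf n=0\}$, so $|\eta\cdot\xi|\leq C\mathsf n(\eta)$. Hence
\[
 \big(\partial_\bb^1(\eta\cdot\Phi+\psi)(0)\big)_\bb\mapsto\eta\cdot\xi\qquad(\eta\in\R^d,\ \psi\text{ bounded and stationary},\ \calD[\psi]<\infty)
\]
is a well defined bounded functional on a subspace of $L$. The Hahn--Banach theorem provides $h_\bb$ with $b_\bb:=\lambda_\bb|h_\bb|^{p'}\in L^1(\Omega)$ such that $\sigma_\bb:=\lambda_\bb h_\bb$ and $j_\bb:=\sigma_\bb\partial_\bb^1\Phi(0)\in L^1(\Omega,\R^d)$ satisfy
\[
 \sum_\bb\EE[j_\bb]=\xi,\qquad\sum_\bb\EE[\sigma_\bb\partial^1_\bb\psi(0)]=0\quad\text{for all such }\psi.
\]
Fix $x_0\in\calL$ and $K\in\N$. Let $f$ be a bounded random variable that vanishes unless all edges at $x_0$ have weight at most $K$. Then $\psi:=\sum_{z\in\Z^d}f(\tau_z\omega)\mathbf 1_{\{x_0+z\}}$ is admissible, and stationarity gives
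\[
 \EE\Big[f\sum_{z,\bb}\sigma_\bb(\tau_z\omega)\,\partial^1_\bb\mathbf 1_{\{x_0\}}(z)\Big]=0 .
\]
Since $f,K,x_0$ are arbitrary, almost surely $\sum_{z,\bb}\sigma_\bb(\tau_z\omega)\partial_\bb^1g(z)=0$ for all finitely supported $g:\calL\to\R$.

\step2 Integration by parts.

Let $w:\e\calL\to\R$ and $\varphi\in C_c^\infty(\R^d)$. Because $|\chi(x)|=o(|x|)$, the function $w\,\varphi(\Phi_\e)$ has finite support. Write $\Phi_{\e,\bb,t}:=(1-t)\Phi_\e^{x_\bb}+t\Phi_\e^{y_\bb}$. Step~1 and the product rule give
\begin{equation}\label{parts}
 \sum_\bb\int_{\R^d}\int_0^1w^{x_\bb}\,j_\bb^\e\cdot\nabla\varphi(\Phi_{\e,\bb,t})\,dt\,dx=-\sum_\bb\int_{\R^d}\sigma_\bb^\e\,\varphi(\Phi_\e^{y_\bb})\,\partial_\bb^\e w\,dx .
\end{equation}
Now take $\varphi\in C_c^\infty(A)$ and $w=T_s(u_\e\cdot\nu)$, with a unit vector $\nu\in\R^n$. The compositions in \eqref{parts} converge uniformly to $\nabla\varphi$ and $\varphi$, and for small $\e$ they are supported in a fixed compact subset of $A$. By Lemma~\ref{L:erg} and bounded convergence in measure, the left-hand side tends to $\int_AT_s(u\cdot\nu)\,\xi\cdot\nabla\varphi$. By H\"older's inequality, the right-hand side is bounded in modulus by
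\[
 \Big(\int_{[A]_\e}D_\e[u_\e]\Big)^{1/p}\Big(\sum_\bb\int b_\bb^\e\,|\varphi(\Phi_\e^{y_\bb})|^{p'}\Big)^{1/p'}.
\]
Letting $\e\downarrow0$ and then $s\uparrow\infty$, we find $|\int_A(u\cdot\nu)\,\xi\cdot\nabla\varphi|\leq C(E+|A|)^{1/p}\|\varphi\|_{L^{p'}}$. The claim follows by duality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:U}]
\step1 Properties of $W_\ho$.

Let $|F|,|F'|\leq K$ and $\delta>0$, and take $\kappa$ from Lemma~\ref{L:glue2}. Suppose $|(F-F')P|\leq\kappa/\sqrt d$. On a $1$-box centred at $0$ with small $\theta$ we have $|F'x-Fx|\leq\kappa$. We apply Lemma~\ref{L:glue2} to the sequence that Lemma~\ref{L:cell}\,(b) provides for $F'$, at an $\omega$ for which both lemmas hold. This gives $W_\ho(F)\leq W_\ho(F')+2\delta$. By symmetry, $W_\ho$ is continuous and depends only on $FP$. The upper bound in \eqref{Wgrowth} follows. The lower bound is Lemma~\ref{L:flux} applied to the sequences of Lemma~\ref{L:cell}\,(b).

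We include in the definition of $\Omega'$ the events of Lemmas~\ref{L:cell} and \ref{L:glue2} for rational $F,K,\delta$. By continuity and rational approximation of $\ell$, Lemma~\ref{L:glue2} then holds on $\Omega'$ for all $F$ simultaneously, with a smaller $\kappa$.

\step2 Approximation on thin boxes.

By Lemma~\ref{L:flux} we may assume $G:=(\nabla u)P\in L^p$. Consider the cubes $Q\subset A$ of a grid of mesh $\rho$ aligned with $\xi_1,\dots,\xi_d$. Let $x_Q$ be the centre of $Q$ and $F_Q:=\fint_QG$. For $x\in Q$ let $\overline u(x)$ be the mean of $u$ over the slice $Q\cap(x+P\R^d)$; if $P=0$, this means $\overline u=u$. Poincar\'e's inequality on almost every slice gives
\[
 \int_Q|u-\overline u-F_Q(x-x_Q)|\,dx\leq C\rho\int_Q|G-F_Q|\,dx .
\]
Divide each $Q$ into $\rho$-boxes $B$ with $\theta=\rho/l$, $l\in\N$, and set $\ell_B(x):=\fint_B\overline u+F_Q(x-x_Q)$. On $Q$, the function $\overline u$ is an integrable function of $(I-P)x$ only. Therefore $\sum_B\int_B|\overline u-\fint_B\overline u|\to0$ as $l\uparrow\infty$. Also $G_\rho:=\sum_QF_Q\mathbf 1_Q\to G$ in $L^1(A)$ as $\rho\downarrow0$. We can thus choose $l=l(\rho)$ such that
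\begin{equation}\label{flat}
 \frac1\rho\sum_B\int_B|u-\ell_B|\,dx\to0\qquad\text{as }\rho\downarrow0 .
\end{equation}

\step3 Conclusion.

Fix $K,\delta$ and the corresponding $\kappa$. Let $A_\rho$ be the union of the boxes with $\fint_B|u-\ell_B|\leq\kappa\rho$. By \eqref{flat}, $|A\setminus A_\rho|\to0$. Since $V_\bb\geq0$, Lemma~\ref{L:glue2} yields
\[
 \liminf_{\e\downarrow0}E_\e(u_\e,A)\geq\int_{A_\rho\cap\{|G_\rho|\leq K\}}W_\ho(G_\rho)\,dx-\delta|A| .
\]
By Fatou's lemma, the lower limit of the integral as $\rho\downarrow0$ is at least $\int_{A\cap\{|G|<K\}}W_\ho(G)$. Let $K\uparrow\infty$ and $\delta\downarrow0$.
\end{proof}

\subsection{The lower condition: Lemmas~\ref{L:coer} and \ref{L:join}, and Proposition~\ref{P:L}}

\begin{proof}[Proof of Lemma~\ref{L:coer}]
For $t,\lambda>0$ we have $|r|\leq t\lambda^{-1/(p-1)}+t^{1-p}\lambda|r|^p$. With the integrable variable $\gamma:=\sum_{\bb\in\calNN_0}\lambda_\bb^{-1/(p-1)}$, \eqref{gradient} gives
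\begin{equation}\label{young}
 |\nabla u(x)|\leq C\sum_{|z|\leq R}\big(t\gamma^\e+t^{1-p}D_\e[u]\big)(x+\e z).
\end{equation}
For $u=u_\e$, the second term is small in $L^1_\loc(A)$ when $t$ is large. The first is equi-integrable for fixed $t$, by Lemma~\ref{L:erg}. This proves the first claim. If $u_\e$ converges in measure, Poincar\'e's inequality shows that its means over cubes $Q\Subset A$ are bounded. The Rellich and Dunford--Pettis theorems finish the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:join}]
By \eqref{young} and \eqref{compare}, $\EE_\pi[\int_Y|\nabla v|]\leq C(t+t^{1-p}(e_\pi+1))$. The choice $t^p=e_\pi+1$ gives the bound on $F_\pi$.

Let $\pi$ be ergodic. Let $v_\e$ be $\e v(\cdot/\e)$ minus its mean over the unit ball. We apply Lemma~\ref{L:erg} on $(\Omega\times\calG,\pi)$. For $\pi$-almost every $(\omega,v)$ it shows that $V_\e[v_\e]\wto e_\pi$, and that $\nabla v_\e$ is bounded in $L^1_\loc$ and converges to $F_\pi$ in distributions. By the Poincar\'e and Rellich theorems, $v_\e\to F_\pi x$ in $L^1_\loc$. Disintegrating $\pi$, we see that such a $v$ exists for $\PP$-almost every $\omega$. So $(F_\pi,e_\pi)$ is almost surely attained.

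Call a random field $\phi$ on $\calL$ a \emph{cocycle} if $\calD[\phi]<\infty$ and, almost surely, $\phi(\tau_z\omega;\cdot)=\phi(\omega;\cdot+z)-\phi(\omega;z)$ for all $z\in\Z^d$. The slopes $\EE[\int_Y\nabla\phi]$ of scalar cocycles form a subspace $M\subset\R^d$. Let $P$ be the orthogonal projection onto $M$. If $\pi$ is a joining, then $\EE_\pi[v\,|\,\omega]$ is a cocycle by invariance and Jensen's inequality, and its slope is $F_\pi$. Hence the rows of $F_\pi$ lie in $M$, which is (a).

Choose scalar cocycles $\phi_i$ whose slopes $\eta_i$ form an orthonormal basis of $M$. Then $\Phi:=\sum_i\phi_i\eta_i$ is an $M$-valued cocycle with slope $P$. The law of $(\omega,F\Phi(\omega;\cdot))$ is an ergodic joining with slope $FP$ and energy at most $C(1+|F|^p)$. This is (b). Rescaling and centring $\Phi$ as in the second paragraph gives (c).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:L}]
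On the Polish space $\Omega$, weak convergence of probability measures is determined by countably many bounded continuous functions. By Lemma~\ref{L:erg} we may thus assume that, for every cube $Q$, the empirical measure of the points $\tau_z\omega$, $z\in\Z^d\cap Q/\e$, converges weakly to $\PP$.

Pass to a subsequence along which $E_\e(u_\e,A)$ tends to its lower limit, assumed finite. Then Lemma~\ref{L:coer} applies. It suffices to prove, for each cube $Q\Subset A$,
\begin{equation}\label{cubeclaim}
 \nabla u=(\nabla u)P\text{ a.e. in }Q,\qquad\int_QW_\ho(\nabla u)\,dx\leq E_Q:=\liminf_{\e\downarrow0}E_\e(u_\e,Q).
\end{equation}
Indeed, summation over disjoint cubes gives $\int_AW_\ho(\nabla u)\leq\lim E_\e(u_\e,A)$. Then $\nabla u\in L^p(A)$ by \eqref{Wgrowth}, and $u\in X(A)$ because $A$ is a Lipschitz domain. We fix $Q$ and a further subsequence along which $E_Q$ is a limit.

\step1 A limiting joining.

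Let $\pi_\e$ be the empirical measure of the pairs
\[
 (\tau_z\omega,v_{\e,z}),\qquad v_{\e,z}:=\tfrac1\e\big(u_\e(\e z+\e\,\cdot)-u_\e(\e z)\big),\qquad z\in\Z^d\cap Q/\e .
\]
The first marginals converge to $\PP$. For each $x\in\calL$, Lemma~\ref{L:coer} shows that $\EE_{\pi_\e}[|v(x)|]$ is bounded. Hence $(\pi_\e)$ is tight, and a subsequence converges weakly to some $\pi$. A fixed shift changes $\pi_\e$ by $O(\e)$ in total variation, so $\pi$ is invariant. As $(\omega,v)\mapsto V_1[v](0)$ is continuous and non-negative, $|Q|e_\pi\leq E_Q$.

Let $\pi=\int\pi_s\,\mathfrak m(ds)$ be the ergodic decomposition. The first marginals of the $\pi_s$ are invariant and average to the ergodic measure $\PP$. Therefore almost all of them equal $\PP$, and almost every $\pi_s$ is an ergodic joining. In particular $W_\ho(F_{\pi_s})\leq W_0(F_{\pi_s})\leq e_{\pi_s}$. Let $\nu$ be the law of $F_{\pi_s}$ under $\mathfrak m$. By Lemma~\ref{L:join},
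\begin{equation}\label{nu}
 |Q|\int W_\ho\,d\nu\leq E_Q,\qquad\int|F-FP|\,d\nu=0,\qquad\int|F|^p\,d\nu<\infty .
\end{equation}

\step2 The measure $\nu$ is generated by gradients.

For $k\in\N$ let $u_{\e,k}(x):=\fint_{x+\e kY}u_\e$ and $G_k(v,y):=\fint_{y+kY}\nabla v$. The function $G_k$ is continuous, and $\nabla u_{\e,k}(\e z+\e y)=G_k(v_{\e,z},y)$ for $y\in Y$. As $\e\downarrow0$, the law of $\nabla u_{\e,k}$ under normalized Lebesgue measure on $Q$ thus converges weakly to the law of $G_k$ under $\pi\otimes dy|_Y$.

By the mean ergodic theorem, $G_k(\cdot,0)$ converges in $L^1(\pi)$ to the conditional expectation of $\int_Y\nabla v$ given the invariant sets. This limit has law $\nu$. Moreover $\EE_\pi|G_k(v,y)-G_k(v,0)|\leq C/k$ for $y\in Y$. We can therefore choose $\e_k$ with $k\e_k\to0$ such that the laws of $\nabla w_k$, where $w_k:=u_{\e_k,k}$, converge weakly to $\nu$. Since $w_k$ is an average of small translates of $u_{\e_k}$, we have $w_k\to u$ in $L^1(Q)$, and $(\nabla w_k)$ is equi-integrable on $Q$.

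\step3 Jensen's inequality for $\nu$.

We claim that every quasiconvex $f$ with $0\leq f\leq C(1+|\cdot|^p)$ satisfies
\begin{equation}\label{jensen}
 \int_Qf(\nabla u)\,dx\leq|Q|\int f\,d\nu .
\end{equation}
Inequalities of this kind are due to Kristensen \cite{Kri}; we include a proof. By Lipschitz truncation \cite[Proposition~A.1]{FJM}, for $t>0$ there are $w_{k,t}\in W^{1,\infty}(Q,\R^n)$ with
\[
 |\nabla w_{k,t}|\leq C_0t,\qquad|\{w_{k,t}\neq w_k\}|\leq\frac{C_0}t\int_{\{|\nabla w_k|>t\}}|\nabla w_k|\,dx .
\]
By equi-integrability and \eqref{nu},
\[
 \delta_t:=\limsup_{k\uparrow\infty}|\{w_{k,t}\neq w_k\}|\leq\frac Ct\int_{\{|F|\geq t\}}|F|\,d\nu=o(t^{-p})\qquad\text{as }t\uparrow\infty .
\]
Fix $t$ with $\delta_t<|Q|/2$. Then $(w_{k,t})_k$ is bounded in $W^{1,\infty}(Q)$. A subsequence converges weakly$^*$ to some $\tilde u_t$, and $|\{\tilde u_t\neq u\}|\leq\delta_t$ by Fatou's lemma. Put $M_t:=\sup_{|F|\leq C_0t}f(F)\leq C(1+t^p)$. Quasiconvex integrals are weakly$^*$ lower semicontinuous on $W^{1,\infty}$ by Morrey's theorem \cite[Chapter~8]{Dac}. Hence
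\begin{align*}
 \int_{\{\tilde u_t=u\}}f(\nabla u)\leq\int_Qf(\nabla\tilde u_t)
 &\leq\limsup_{k\uparrow\infty}\int_Q\min\{f(\nabla w_k),M_t\}+M_t\delta_t\\
 &\leq|Q|\int f\,d\nu+M_t\delta_t .
\end{align*}
Letting $t\uparrow\infty$ proves \eqref{jensen}. Applying it to $f=W_\ho$ and to $f(F)=|F-FP|$, and using \eqref{nu}, we obtain \eqref{cubeclaim}.
\end{proof}

\subsection{Recovery sequence: Theorem~\ref{T:1}}

\begin{proof}[Proof of Theorem~\ref{T:1}]
Part (a) is contained in Propositions~\ref{P:U} and \ref{P:L}. For (b) it remains to show that $E''(u,A)\leq E_\ho(u,A)$ for $u\in X(A)\cap L^q$. The functional $E''$ is lower semicontinuous on $L^q(A)$. By \eqref{Wgrowth}, the desired inequality therefore passes to the limit along sequences in $X(A)$ with
\begin{equation}\label{approx}
 u_k\to u\text{ in }L^q(A),\qquad(\nabla u_k)P\to(\nabla u)P\text{ in }L^p(A).
\end{equation}
Truncating the components, we may assume that $u$ is bounded.

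\step1 Case (U).

By Lemma~\ref{L:cell}\,(b) and continuity, Lemma~\ref{L:glue1} applies with $\Pi=I$ and $f=W_\ho$. This settles the case $u\in C_c^\infty(\R^d,\R^n)$. A bounded $u\in X(A)$ is approximated by such maps in the sense of \eqref{approx}: multiply by a partition of unity, translate the boundary pieces outwards in the Lipschitz charts, and mollify. Since a $\Gamma$-limit is lower semicontinuous, $W_\ho$ is quasiconvex \cite[Chapter~8]{Dac}.

\step2 Case (L).

Almost surely, all pairs in a countable dense subset of $S$ are attained. So Lemma~\ref{L:glue1} applies with $\Pi=P$ and $f=W_0$. If $P=0$, then $u$ is constant and we are done.

Let $P\neq0$. Consider first $u=w\circ P$, where $w$ is a compactly supported, continuous, piecewise affine map on $M$. On each of the finitely many simplices meeting $PA$, choose $\psi$ optimal up to $\delta$ in \eqref{WL} for the slope of $w$, and extend it periodically. Add $\eta\psi(\cdot/\eta)$ to $w$ on the cubes of the $\eta$-grid that lie in the simplex. The resulting Lipschitz maps $w_\eta$ converge uniformly to $w$. The image under $P$ of Lebesgue measure on $A$ has an integrable density, so periodic averaging gives
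\[
 \limsup_{\eta\downarrow0}\int_AW_0(\nabla(w_\eta\circ P))\,dx\leq E_\ho(u,A)+\delta|A| .
\]
Lemma~\ref{L:glue1} and lower semicontinuity yield $E''(u,A)\leq E_\ho(u,A)$.

It remains to approximate a bounded $u\in X(A)$ by such maps. For $P=I$ this is standard. If $A$ is convex, we dilate $u$ about a point of $A$ and mollify. We obtain maps that are smooth on a convex neighbourhood of $\overline A$ and whose derivatives along $\ker P$ vanish. By convexity they have the form $w\circ P$, with $w$ smooth near $P\overline A$. We cut off $w$ and interpolate.

\step3 Both conditions.

If (U) and (L) hold, the two descriptions of the $\Gamma$-limit on the unit cube agree. By the first, all linear maps have finite energy, so the projection of case (L) is $I$. The energy of $Fx$ is then at least $\frac1C|F|^p-C$, so the projection of case (U) is $I$ as well.
\end{proof}

\subsection{Compactness: Proposition~\ref{P:comp}}

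\begin{proof}[Proof of Proposition~\ref{P:comp}]
By Fatou's lemma and Theorem~\ref{T:1}\,(a), every limit in measure belongs to $W^{1,p}$. Under (L), a limit exists by Lemma~\ref{L:coer} and Rellich's theorem. Assume the second set of hypotheses. Because of the $L^1$ bound, it suffices to treat $w_\e:=T_s(u_\e\cdot\nu)\,\eta(\Phi_\e)$ for fixed $s>0$, $\nu\in\R^n$ and $\eta\in C_c^\infty(A)$. These functions are uniformly bounded, supported in a fixed ball, and satisfy $\int D_\e[w_\e]\leq C$.

For $\bb\in\calNN_0$ we have $|w_\e^{y_\bb}-w_\e^{x_\bb}|^p\leq C\e^pD_\e[w_\e]/\lambda_\bb^\e$. The set $\{\lambda^\e_\bb<1/l\}$ has asymptotic volume fraction $\PP[\lambda_\bb<1/l]$, which is small for large $l$. By connectedness,
\begin{equation}\label{slow}
 w_\e^y-w_\e^0\to0\quad\text{in measure for every }y\in\calL .
\end{equation}

Let $\xi$ be one of $\xi_1,\dots,\xi_d$, take $j_\bb$ from the proof of Lemma~\ref{L:flux}, and put $j:=\sum_\bb j_\bb$. Let $\varrho_r$ be an even mollifier at scale $r$. For $k\in\N$ with $k\e\leq1$ define the smooth field
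\[
 J_{\e,k}(x'):=\sum_\bb\int_{\R^d}\int_0^1w_\e^{x_\bb}(x)\,j_\bb^\e(x)\,\varrho_{k\e}(x'-\Phi_{\e,\bb,t}(x))\,dt\,dx .
\]
It is supported in a fixed ball. Identity \eqref{parts} with the test function $\varphi*\varrho_{k\e}$, and H\"older's inequality, give $|\int J_{\e,k}\cdot\nabla\varphi|\leq C\|\varphi\|_{L^\infty}$. Thus $\|\dv J_{\e,k}\|_{L^1}\leq C$ uniformly in $k$.

We compare $J_{\e,k}$ with $w_\e^0\xi$ in $L^1$ by three substitutions, letting $\e\downarrow0$ for fixed $k$ and using Lemma~\ref{L:erg}.
\begin{enumerate}[(i)]
\item Replacing $\Phi_{\e,\bb,t}(x)$ by $x$ costs at most $C\sum_\bb\EE\big[|j_\bb|\min\{1,(1+|\chi(x_\bb)|+|\chi(y_\bb)|)/k\}\big]$.
\item Replacing $w_\e^{x_\bb}(x)$ by $w_\e^0(x')$ then costs nothing, by \eqref{slow} and equi-integrability. We arrive at $w_\e^0\,(j^\e*\varrho_{k\e})$.
\item Replacing $j^\e*\varrho_{k\e}$ by $\xi$ costs at most $C\,\EE[\int_Y|j^1*\varrho_k-\xi|]$.
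\end{enumerate}
The errors vanish as $k\uparrow\infty$, by dominated convergence and the mean ergodic theorem. Letting $k=k(\e)$ grow slowly, we obtain $w_\e^0\xi_i=J_{\e}^i+r_\e^i$ for $i=1,\dots,d$, with $\dv J_\e^i$ bounded in $L^1$ and $r_\e^i\to0$ in $L^1$. If $N$ is the fundamental solution of the Laplacian, then
\[
 w_\e^0=\sum_i(\xi_i\cdot\nabla N)*\dv J_\e^i+\sum_i\xi_i\cdot\nabla\dv(N*r_\e^i).
\]
The first sum is precompact in $L^1_\loc$ by the Kolmogorov--Riesz criterion, since $\nabla N\in L^1_\loc$. The second tends to zero in measure by the Calder\'on--Zygmund estimate $|\{|\nabla^2(N*r)|>t\}|\leq C\|r\|_{L^1}/t$. Together with \eqref{slow}, this proves the claim.
\end{proof}

\subsection{Optimality: Theorem~\ref{T:2}}

Both examples place defects on infinitely many scales, as does the example in \cite{BBT}. Given integers $L_k$ such that $L_k$ divides $L_{k+1}$, let $\Omega$ be the inverse limit of the groups $(\Z/L_k\Z)^d$, with Haar measure and $\tau_z\omega=\omega+z$. This action is ergodic because $\Z^d$ is dense in $\Omega$.

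\begin{proof}[Proof of Theorem~\ref{T:2}\,(a)]
\step1 The weights.

Let $L_k:=(k!)^3$, $k\geq1$. Call $z\in\Z^d$ \emph{$k$-marked} if $k$ is odd and $z_1+\omega_1\equiv0\bmod L_k$, or if $k$ is even and $z_2+\omega_2\equiv0\bmod L_k$. This has probability $1/L_k$, so almost surely each $z$ has a largest mark $k$. The edge $[z,z+e_1]$ gets the weight
\[
 k^{-1}L_k^{1-p}\quad\text{if $k$ is odd},\qquad kL_k\quad\text{if $k$ is even}.
\]
All other edges get weight $1$. For $0\leq\alpha<1$ and $0\leq\beta<\frac1{p-1}$,
\[
 \EE[\lambda_\bb^\alpha+\lambda_\bb^{-\beta}]\leq2+\sum_k\frac{(kL_k)^\alpha+(kL_k^{p-1})^\beta}{L_k}<\infty .
\]
The probability that $[0,kL_k]^d$ contains a point with a mark larger than $k$ is at most $\sum_{j>k}(kL_k+1)/L_j\leq Ck^{-2}$. Almost surely, there is no such point for all large $k$. We consider these $k$ and $\e=\e_k:=1/(kL_k)$.

\step2 Odd $k$.

Let $u_k$ depend only on $x_1$ and vanish at $x_1=0$. Let it increase by $\e L_k$ along $\e[z,z+e_1]$ if $z$ is $k$-marked, and be constant along all other edges. Then $|u_k-x_1|\leq1/k$, and
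\[
 E_\e(u_k,A)\leq L_k^{-1}\cdot k^{-1}L_k^{1-p}\cdot L_k^p=1/k .
\]
So the $\Gamma$-liminf is zero.

\step3 Even $k$.

Suppose that $u_k\to x_1$ in measure and $E_\e(u_k,A)\leq C$ along the even $k$. Let $\hat z$ be the first $k$-marked point among $z,z-e_2,z-2e_2,\dots$, and put $\hat u_k(\e z):=u_k(\e\hat z)$. Edges in direction $e_2$ have weight $1$, and each marked point equals $\hat z$ for $L_k$ points $z$. Hence, for $A'\Subset A$ and large $k$,
\[
 \e^d\sum_{x\in\e\Z^d\cap A'}|u_k-\hat u_k|^p(x)\leq C(\e L_k)^p=\frac C{k^p},\qquad
 \e^d\sum_{x\in\e\Z^d\cap A'}|\partial^\e_{[0,e_1]}\hat u_k|^p(x)\leq\frac{CL_k}{kL_k}=\frac Ck .
\]
The first estimate shows that $\hat u_k\to x_1$ in measure. The second shows that the limit is independent of $x_1$. This contradiction proves that the $\Gamma$-limsup is infinite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:2}\,(b)]
\step1 Stiff planes and insulated wires.

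Let $L_k:=8^k$, $k\geq1$. We describe the objects of generation $k$ in the coordinates $z+\omega\bmod L_{k+1}$. The \emph{planes} are the sets on which the third coordinate is $3L_k$. The \emph{wires} are the U-shaped lattice paths with successive corners
\[
 L_k(1,1,3),\quad L_k(1,1,1),\quad L_k(5,1,1),\quad L_k(5,1,3).
\]
Distinct wires have distance at least $8$; for different generations this is seen from the second coordinate. A vertex of a wire is \emph{inner} if it is not an endpoint. Each edge gets its weight from the first rule that applies:
\begin{itemize}
\item $L_k^3$ if it belongs to a wire of generation $k$;
\item $L_k^{1-p}$ if it touches an inner vertex of such a wire;
\item $L_k^3$ if it lies in a plane of generation $k$;
\item $1$ otherwise.
\end{itemize}
A given edge touches a wire of generation $k$ with probability at most $CL_k^{-2}$. Therefore $\EE[\lambda_\bb^{-1/(p-1)}]\leq1+C\sum_kL_k^{-1}$, and (L) holds.

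On each wire let $\psi$ be the depth below the endpoints of the wire, and put $\psi:=0$ elsewhere. This field is stationary and integrable. The function $\phi(z):=z_3+\psi(z)$ is constant along all edges covered by the first or third rule. Hence
\[
 \calD[\phi]\leq C+C\sum_kL_k^{-2}L_k^{1-p}L_k^p<\infty .
\]
The joint law of the coefficients and $\phi-\phi(0)$ is an ergodic joining with slope $e_3$. By Lemma~\ref{L:join}\,(a), $Pe_3=e_3$. Consequently $u\in X(A)$ for
\[
 A:=\Big((\tfrac12,\tfrac{11}2)\times(\tfrac12,\tfrac32)\times(\tfrac12,4)\Big)\setminus\big([2,4]\times\R\times[2,4]\big),\qquad u(x):=(x_3-2)_+\mathbf 1_{\{x_1<3\}} .
\]

\step2 A short circuit between the two arms of $A$.

The base $8$ digits of $\omega$ are independent and uniform. So, almost surely, $\omega\bmod L_{k+1}$ lies in $[0,L_k/8)^3$ for infinitely many $k$. Take $\e=1/L_k$ for these $k$, and suppose that $u_\e\to u$ in measure with $E_\e(u_\e,A)\leq C$.

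After rescaling, $A$ contains a wire of generation $k$ whose endpoints lie in a plane of height $h_k\in(\frac{23}8,3]$. Within $A$, this plane contains no inner vertex of any wire. Indeed, wires of generation $j<k$ avoid the heights $0\bmod L_{j+1}$, and wires of generation $j>k$ have second coordinate $0\bmod L_{k+1}$ and miss $A$.

Let $S_1:=[\frac34,\frac54]^2$ and $S_2:=S_1+(4,0)$. Any two vertices in $(S_1\cup S_2)\times\{h_k\}$ are joined within $A$ by a simple path of at most $CL_k$ edges of weight $L_k^3=\e^{-3}$. By H\"older's inequality, the oscillation of $u_\e$ on this set is at most
\[
 \e\,(CL_k)^{1/p'}E_\e(u_\e,A)^{1/p}\leq CL_k^{-1/p}\to0 .
\]
On the other hand, by Lemma~\ref{L:coer} the functions $t\mapsto\fint_{S_i}u_\e(\cdot,t)$ are equicontinuous on $[\frac52,\frac72]$. They converge in $L^1$, and hence uniformly, to $t-2$ for $i=1$ and to $0$ for $i=2$. At $t=h_k$ these limits differ by at least $\frac78$, a contradiction.
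\end{proof}

\subsection{Independent weights: Proposition~\ref{P:iid}}

\begin{proof}[Proof of Proposition~\ref{P:iid}]
\step1 Contraction of stiff clusters.

Call an edge stiff if its weight exceeds $K$. At most $C^l$ self-avoiding paths of $l$ edges start at a given vertex, and each contains at least $l/C$ edges with independent weights. For large $K$, the diameter of the stiff cluster of a vertex therefore has an exponential tail. Let $\Phi(x)$ be the barycentre of the cluster of $x$. Then $\chi(x):=\Phi(x)-x$ is stationary and has moments of all orders. Since $\Phi$ is constant along stiff edges,
\[
 \calD[\Phi]\leq CK\sum_\bb\EE\big[(1+|\chi(x_\bb)|+|\chi(y_\bb)|)^p\big]<\infty .
\]
This is (U).

\step2 Non-degeneracy.

We show that $\mathsf n(\xi)>0$ for $\xi\neq0$. After scaling and relabelling the coordinates, $\xi\cdot e_1=1\geq|\xi\cdot e_2|$. For $i=1,2$ fix a path in $\calNN$ from $0$ to $e_i$. Call the bond $\{z,z+e_i\}$ of $\Z^d$ \emph{good} if all weights on the translated path are at least $\delta$. A bond is bad with probability at most $p_\delta$, where $p_\delta\to0$ as $\delta\downarrow0$, and these events have a finite range of dependence.

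Consider the planar rectangle $R_k:=\{0,\dots,3k\}\times\{0,\dots,k\}\times\{0\}^{d-2}$. The probability that some self-avoiding dual path crosses $k$ bonds of $R_k$, at least half of them bad, is at most $Ck^24^k2^kp_\delta^{k/C}$. We fix $\delta$ so that this tends to zero as $k\uparrow\infty$.

Let $v=\xi\cdot\Phi+\psi$ with $\psi$ bounded and stationary. With probability tending to one, no such dual path exists and $|v(z)-\xi\cdot z|<k/2$ on $R_k$. On this event, the values of $v$ on the left and right sides of $R_k$ are separated by an interval of length $k$. For $t$ in this interval, the bonds between $\{v\leq t\}$ and $\{v>t\}$ disconnect the two sides. By planar duality they include those crossed by a dual path from bottom to top, and hence at least $k/2$ good bonds. Integration in $t$ gives
\[
 \sum_{\{z,z'\}\subset R_k\text{ good}}|v(z)-v(z')|\geq\frac{k^2}2 .
\]
By the definition of good bonds and stationarity, the expectation of the left-hand side is at most $Ck^2\delta^{-1/p}\calD[v]^{1/p}$. Letting $k\uparrow\infty$, we obtain $\calD[v]\geq\delta/C$ with $C$ independent of $\psi$. Thus $\mathsf n(\xi)>0$, and $P=I$.
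\end{proof}

\end{document}
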